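\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage,natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\spec{\operatorname{spec}}
\def\re{\operatorname{Re}}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cE{\mathcal E}

\begin{document}

\title{Least Squares Learning with Trending Data:\\ The Limits of E-Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether agents who run regressions will learn a rational expectations equilibrium is usually decided by E-stability, which requires the eigenvalues of an expectational feedback map to have real parts below one. We show that this criterion is invalid once the regressors contain a time trend or a unit root, and we find the criterion that replaces it. In multivariate linear models with exogenous trending and stationary regressors, the cumulative squared distance from equilibrium grows almost surely like $T^{\max(1+2\gamma,0)+o(1)}$, where $\gamma$ is a Lyapunov exponent. The equilibrium is learned from every initial belief if $\gamma<0$ and from none if $\gamma>0$. Every trend makes some E-stable equilibria unlearnable. For real feedback, the threshold is exactly $3/4$ with a linear trend or a random walk with drift, and we compute it for all polynomial trends. Learning succeeds for every trend specification only if the feedback is at most $1/2$, and this bound is attained. We apply the results to a present value model, and to a stationary New Keynesian economy that satisfies the Taylor principle but diverges when agents add a time trend to their regression.
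\end{abstract}

\section{Introduction}

A number of conclusions in macroeconomics depend on whether a rational expectations equilibrium (REE) can be learned from data. Examples include the selection among multiple equilibria in \citet{evans85}, the account of stock price volatility in \citet{timmermann93}, and the design of interest rate rules in \citet{bm02}. Learnability is typically checked through expectational stability (E-stability), an eigenvalue condition on the map from the perceived to the actual law of motion. \citet{eh01} put forward as a general principle that this condition governs least squares learning, and leave its range of validity open. For stationary regressors the principle is a theorem.\footnote{See \citet{bs86}, \citet{fgp86}, \citet{ms89} and \citet{eh01}. It is known to fail for other algorithms, such as stochastic gradient learning in \citet{giannitsarou05}. This paper concerns least squares only.} But the series that agents observe have time trends and unit roots. Does E-stability still decide the outcome? Least squares is super-consistent with such data, so should learning not be easier? If E-stability is the wrong condition, what is the right one? We answer these questions for linear models with exogenous regressors.

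The closest earlier work is \citet{zenner95,zenner96}, who gave sufficient conditions for strong consistency in models with forecast feedback and non-stationary regressors, including polynomial trends and unit root processes. Let $b$ be the response of the outcome to its forecast, so that E-stability means $b<1$. The quadratic Lyapunov function that is standard for recursive least squares handles $b\le 1/2$, a restriction of the positive real type studied in \citet{ljung77}. We use that function too and claim no novelty for convergence in that range. To our knowledge, it has not been determined what happens with trending data when $1/2<b<1$. This is the range that contains discount factors.

We obtain three results. First, Proposition \ref{prop:main} gives an exact criterion for multivariate, forward-looking models with any mix of polynomial trends, integrated processes and stationary regressors. One number $\gamma$ determines the almost sure growth rate of the distance from equilibrium. The economy converges from every initial belief when $\gamma<0$, and diverges from every initial belief when $\gamma>0$. Second, Proposition \ref{prop:bounds} shows that the E-stability principle fails for \emph{every} specification that includes a trend. It also shows that the bound $1/2$ is not an artifact of the Lyapunov function, since any larger feedback causes divergence for some polynomial trend. Third, Proposition \ref{prop:poly} computes $\gamma$ for polynomial trends. With a constant and either a time trend or a random walk with drift, the critical feedback is exactly $3/4$.

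Two applications illustrate the results. In a present value model with drifting dividends and a discount factor of $0.99$, the equilibrium is E-stable, yet the root mean squared pricing error grows like $T^{0.94}$. In a New Keynesian model the equilibrium is stationary, and it is learnable under the Taylor principle if agents omit a time trend. If they include one, learning diverges at conventional policy coefficients.

Section 2 sets up the model and Section 3 derives a limiting system. Section 4 gives the criterion, Section 5 evaluates it, and Section 6 has the applications. Section 7 concludes. All proofs are in the Appendix.

\section{Learning with Trending Regressors}

Let $y_t\in\mathbb R^m$ be endogenous. The regressors $z_t=(x_t',w_t')'$ are exogenous, with $k\ge 1$ deterministic or trending variables $x_t$ and $q\ge 0$ stationary variables $w_t$. The economy is
\begin{equation}\label{eq:model}
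y_t=Az_t+B_0\,y^e_{t}+B_1\,y^e_{t+1}+\varepsilon_t .
\end{equation}
At date $t$, agents see $z_t$ but not yet $y_t$, and they know that the conditional mean of $z_{t+1}$ is $Fz_t$. Their forecasts are $y_t^e=\Theta_{t-1}z_t$ and $y^e_{t+1}=\Theta_{t-1}Fz_t$, where
\begin{equation}\label{eq:ls}
\Theta_t=\Big(\Theta_0R_0+\sum_{s=1}^t y_sz_s'\Big)R_t^{-1},\qquad R_t=R_0+\sum_{s=1}^t z_sz_s' .
\end{equation}
The initial belief $\Theta_0$ and the positive definite matrix $R_0$ are arbitrary constants. With $\cL(\Theta)=B_0\Theta+B_1\Theta F$, the actual law of motion is $y_t=(A+\cL(\Theta_{t-1}))z_t+\varepsilon_t$. The REE is $y_t^*=\Theta^*z_t+\varepsilon_t$, where $\Theta^*=A+\cL(\Theta^*)$. It is \emph{E-stable} if all eigenvalues of $\cL$ have real part less than one.

We measure the distance from equilibrium by
\[
S_T=1+\sum_{t=1}^T|y_t-y_t^*|^2 .
\]
The REE is \emph{learnable} if $\Theta_T\to\Theta^*$ and $S_T/T\to 0$ almost surely. Learning \emph{diverges} if $S_T/T\to\infty$ almost surely.

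Throughout, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the Frobenius norm for matrices and the induced norm for linear maps acting on them. The orders of the trends are collected in $D=\diag(d_1,\ldots,d_k)$ with $d_j\ge0$, and $t^D=\diag(t^{d_1},\ldots,t^{d_k})$. We pad $D$ with $q$ zeros when it acts on $z_t$.

\paragraph{Assumption A:} There are a continuous process $Z(t)\in\mathbb R^k$, $t>0$, a positive definite $\Omega$, a matrix $F_w$ and a $\delta>0$ such that the following hold.
\begin{itemize}
\item[(i)] The law of $Z$ is invariant and ergodic under $Z(\cdot)\mapsto 2^{-D}Z(2\,\cdot)$, and $\mathbb E\sup_{1\le t\le2}|Z(t)|^2<\infty$. Almost surely, the coordinates of $Z$ are linearly independent on every interval.
\item[(ii)] With $V(t)=\int_0^tZ(s)Z(s)'ds$, almost surely $t^{-D}\big[R_t-\diag(V(t),t\Omega)\big]t^{-D}=O(t^{1-\delta})$.
\item[(iii)] $t^{-D}Ft^{D}=F_\infty+O(t^{-\delta})$, where $F_\infty=\diag(I_k,F_w)$.
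\end{itemize}

\paragraph{Assumption B:} (i) $I-\cL$ is invertible. (ii) $\varepsilon_t$ is a martingale difference sequence with bounded conditional variance, for a filtration in which $z_t$ is predictable. (iii) For each $N$, $(\varepsilon_1,\ldots,\varepsilon_N)$ has a Lebesgue density conditional on $Z$, all the regressors, and $(\varepsilon_t)_{t>N}$.

\medskip

Assumption A describes the canonical regressors of \citet{ssw90}. A power $t^j$ has $d=j$. A driftless I($j$) process has $d=j-1/2$, and its coordinate of $Z$ is a Brownian motion integrated $j-1$ times. A random walk with drift has $d=1$ and a linear function as its limit. The Appendix verifies A(i) and A(ii) for these cases. Condition A(iii) holds when the predictable change in each trend loads only on regressors of lower order, and $w_{t+1}$ does not load on $x_t$. Conditions B(ii) and B(iii) hold if $\varepsilon_t$ is i.i.d.\ with mean zero, finite variance and a density, and is independent of the regressors. B(iii) is used only for lower bounds on the errors.

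Define
\[
B=B_0+B_1,\qquad \cL_w(X)=B_0X+B_1XF_w,\qquad h=1+\frac2k\sum_{j=1}^kd_j .
\]
The map $\cL$ is similar to $\cL_t(X)=B_0X+B_1Xt^{-D}Ft^D$, which converges to $\cL_\infty(X)=B_0X+B_1XF_\infty$. Hence the eigenvalues of $\cL$ are those of $B$ together with those of $\cL_w$. They do not depend on which trends are included. The index $h$ does, and $h>1$ whenever some $d_j>0$.

\section{A Limiting System}

Let $\Delta_t=\Theta_t-\Theta^*$. From (\ref{eq:model}) and (\ref{eq:ls}),
\begin{equation}\label{eq:rec}
\Delta_t=\Delta_{t-1}+(\cL-I)(\Delta_{t-1})\,z_tz_t'R_t^{-1}+\varepsilon_tz_t'R_t^{-1}.
\end{equation}
For stationary data, $z_tz_t'R_t^{-1}$ averages to $I/t$. The moment matrix cancels and only the eigenvalues of $\cL$ remain, which is the reason E-stability works. With trends there is no such cancellation. For $z_t=(1,t)'$, we have $R_t^{-1}z_t\approx(-2/t,\,6/t^2)'$, so a forecast error that lowers the slope also raises the intercept. If feedback keeps the slope error alive for long enough, these revisions to the intercept accumulate.

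To make this precise, take $b\in\mathbb C$ and let $U_b(t)$ be the solution of
\begin{equation}\label{eq:ode}
\dot U_b(t)=(b-1)V(t)^{-1}Z(t)Z(t)'\,U_b(t),\qquad U_b(1)=I_k .
\end{equation}
This is the noiseless version of (\ref{eq:rec}) for a single equation with feedback $b$. An error in the $j$th coefficient affects forecasts after being magnified by $t^{d_j}$, so the relevant object is $t^DU_b(t)$.

\begin{lemma}\label{lem:exponent}
Let Assumption A(i) hold. Almost surely, as $t\to\infty$:
\begin{itemize}
\item[a.] $\log\det V(t)/\log t\to kh$, and all eigenvalues of $t^{-1}t^{-D}V(t)t^{-D}$ are $t^{o(1)}$;
\item[b.] $\log\|t^DU_b(t)\|/\log t$ converges to a finite constant $\lambda(b)$ that depends only on $b$ and the law of $Z$.
\end{itemize}
\end{lemma}

We call $\lambda(b)$ the \emph{learning exponent}. When $x_t=1$, it equals $\re b-1$. With stochastic trends, the coefficients in (\ref{eq:ode}) remain random however large $t$ is, but they are stationary in $\log t$ after scaling. We therefore compare (\ref{eq:rec}) with its limit over blocks $[N,2N]$, $N=2^n$. On such a block, put
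\[
X_t=\Delta_tN^D,\qquad P(t)=N^{-1}N^{-D}\diag(V(t),t\Omega)N^{-D},
\]
and let $\mathcal U(t,s)$ be the solution operator of
\begin{equation}\label{eq:block}
\dot X=(\cL_\infty-I)(X)\,\dot P(t)P(t)^{-1}.
\end{equation}
This system decouples. The trend columns of $X$ follow (\ref{eq:ode}), transposed and rescaled, with the matrix $B$ in place of $b$. The stationary columns follow the E-stability equation $t\dot X=(\cL_w-I)(X)$.

\begin{lemma}\label{lem:block}
Let Assumptions A, B(i) and B(ii) hold. There is an $\eta>0$ such that almost surely, uniformly over $N\le t\le 2N$,
\[
X_t=\big(\mathcal U(t,N)+E_t\big)X_N+\nu_t,\qquad \|E_t\|=O(N^{-\eta}),\qquad \|\nu_t\|\le N^{-1/2+o(1)},
\]
and $\|\mathcal U(t,N)^{\pm1}\|\le N^{o(1)}$. The map $E_t$ depends only on $Z$ and the regressors. The term $\nu_t$ depends only on the regressors and on $\varepsilon_s$ for $s>N$.
\end{lemma}

\section{Convergence and Divergence}

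Define
\begin{equation}\label{eq:gamma}
\gamma=\max\Big\{\max_{b\in\spec B}\lambda(b),\ \max_{\mu\in\spec\cL_w}\re\mu-1\Big\},
\end{equation}
where the second term is omitted if $q=0$.

\begin{proposition}\label{prop:main}
Let Assumptions A and B hold. For every $\Theta_0$ and $R_0$, the following hold almost surely.
\begin{itemize}
\item[a.] $\limsup_{t\to\infty}\log\|(\Theta_t-\Theta^*)t^D\|/\log t\le\max(\gamma,-1/2)$. If $\gamma>-1/2$, the limit exists and equals $\gamma$.
\item[b.] $\log S_T/\log T\to\max(1+2\gamma,0)$.
\item[c.] If $\gamma>0$ and $d_1=0$, as when the regression has an intercept, then $\limsup_{t\to\infty}\|\Theta_t\|=\infty$.
\end{itemize}
In particular, the REE is learnable if $\gamma<0$, and learning diverges if $\gamma>0$.
\end{proposition}

The stationary regressors contribute the usual E-stability condition to (\ref{eq:gamma}). For the trends, the condition $\re b<1$ is replaced by $\lambda(b)<0$. Both conclusions are global, and no projection of beliefs onto a compact set is involved. Divergence occurs with probability one even if agents start at $\Theta_0=\Theta^*$. By part (c), the failure is visible in the coefficients themselves and does not depend on how we measure distance.

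The floor of $-1/2$ in part (a) is due to the shocks. When it binds, column $j$ of $\Theta_t$ converges at the super-consistent rate $t^{1/2+d_j}$, up to a factor $t^{o(1)}$.\footnote{For a constant regressor, the slowdown in convergence at $b=1/2$ is analyzed in \citet{cm18}. In that case the estimate still converges for every $b<1$.}

\section{How Much Feedback Is Admissible?}

\subsection{General Trends}

The next result locates $\lambda(b)$ using only the number of trends and their orders.

\begin{proposition}\label{prop:bounds}
Let Assumption A(i) hold.
\begin{itemize}
\item[a.] If $\re b\le1/2$, then $\lambda(b)\le-1/2$.
\item[b.] If $\re b\ge1/2$, then
\[
h\big(\re b-\tfrac12\big)\ \le\ \lambda(b)+\tfrac12\ \le\ kh\big(\re b-\tfrac12\big).
\]
\end{itemize}
\end{proposition}

Combined with Proposition \ref{prop:main}, this has two consequences. First, learning diverges whenever an eigenvalue of $B$ satisfies
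\begin{equation}\label{eq:fail}
\re b>\frac12+\frac1{2h}.
\end{equation}
The right side is below one as soon as any regressor trends. Thus for every trending specification, the single equation model with $B_1=0$ and $1/2+1/(2h)<B_0<1$ is E-stable and is learned with probability zero.

Second, suppose that the eigenvalues of $\cL_w$ have real parts below one. Then \emph{the REE is learnable for every trend specification if and only if $\re b\le1/2$ for all $b\in\spec B$}. Sufficiency follows from part (a). For necessity, take $x_t=(1,t,\ldots,t^{k-1})'$. This has $h=k$, so (\ref{eq:fail}) holds once $k>1/(2\re b-1)$.

\subsection{A Closer Look at Polynomial Trends}

The exponent is explicit when the limit $Z$ is a polynomial trend.

\begin{proposition}\label{prop:poly}
Let $Z(t)=(1,t,\ldots,t^{k-1})'$, up to nonzero scale factors.
\begin{itemize}
\item[a.] $\lambda(b)$ is the largest real part among the roots $s$ of
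\begin{equation}\label{eq:char}
b\prod_{j=0}^{k-1}(s-j)+(1-b)\prod_{j=1}^{k}(s+j)=0 .
\end{equation}
\item[b.] For $k\ge2$, let $\omega_k$ be the unique positive solution of
$2\sum_{j=1}^{k-1}\arctan(j/\omega)+\arctan(k/\omega)=\pi$, and let
\[
b_k=\frac{\sqrt{\omega_k^2+k^2}}{\omega_k+\sqrt{\omega_k^2+k^2}}.
\]
For real $b$, we have $\lambda(b)<0$ if $b<b_k$, and $\lambda(b)>0$ if $b>b_k$.
\end{itemize}
\end{proposition}

For a linear trend, (\ref{eq:char}) reads
\begin{equation}\label{eq:linear}
s^2+(3-4b)s+2(1-b)=0,
\end{equation}
so $b_2=3/4$. For a quadratic trend it reads $s^3+(6-9b)s^2+(11-9b)s+6(1-b)=0$, and the Routh--Hurwitz criterion gives $b_3=(49-\sqrt{241})/54\approx0.620$. Table \ref{tbl:thresholds} collects these values and two implications of Proposition \ref{prop:bounds}. In every row, E-stability would place the threshold at one.

\begin{table}[ht]
\caption{Thresholds for a Single Equation with Feedback $b$}
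\label{tbl:thresholds}
\begin{center}
\begin{tabular}{ll|ll}\hline
Regressors & $Z(t)$ & Learnable if & Diverges if\\ \hline
Constant & $1$ & $b<1$ & $b>1$\\
Constant, time trend & $(1,t)$ & $b<3/4$ & $b>3/4$\\
Constant, random walk with drift & $(1,t)$ & $b<3/4$ & $b>3/4$\\
Constant, linear and quadratic trends & $(1,t,t^2)$ & $b<b_3$ & $b>b_3$\\
Driftless random walk alone & $W(t)$ & $b<3/4$ & $b>3/4$\\
Constant, driftless random walk & $(1,W(t))$ & $b<2/3$ & $b>5/6$\\ \hline
\end{tabular}
\end{center}
{\footnotesize Note: $W$ is a Brownian motion. The last row gives bounds. All other thresholds are exact.}
\end{table}

\section{Applications}

\subsection{Prices and Dividends}

Consider the present value model
\[
p_t=\beta p^e_{t+1}+f_t+\varepsilon_t,\qquad f_t=g+f_{t-1}+u_t,
\]
where $f_t$ is the dividend, $0<\beta<1$, and $u_t$ and $\varepsilon_t$ are independent Gaussian white noises. In equilibrium, prices and dividends are cointegrated as in \citet{cs87}. Agents regress $p_t$ on $(1,f_t)$, which is the correct specification. The only eigenvalue of $\cL$ is $\beta$, so the REE is E-stable.

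If $g\ne0$, the exponent is given by (\ref{eq:linear}) with $b=\beta$. It equals $0.30$, $0.64$ and $0.94$ for $\beta=0.90$, $0.95$ and $0.99$. The root mean squared pricing error is $T^{\lambda(\beta)+o(1)}$ and the estimated coefficients are unbounded. If $g=0$, Proposition \ref{prop:bounds} gives $\lambda(\beta)\ge 3\beta/2-5/4$, so learning still diverges at these discount factors.

Dropping the intercept when $g=0$ does not solve the problem. Then $k=1$ and $\lambda(\beta)=2\beta-3/2$. For $\beta>3/4$ the slope converges, with an error of $t^{-2(1-\beta)+o(1)}$, but dividends spread out faster than the error shrinks and the mean squared pricing error diverges.

\subsection{The Taylor Principle}

The failure does not require a non-stationary economy. Let the output gap $o_t$ and inflation $\pi_t$ satisfy
\[
o_t=o^e_{t+1}-\sigma(i_t-\pi^e_{t+1})+\text{shock},\qquad
\pi_t=\kappa o_t+\beta\pi^e_{t+1}+\text{shock},\qquad i_t=\phi\pi_t,
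\]
with $\sigma,\kappa>0$ and $0<\beta<1$. Each shock is the sum of an observed AR(1) process with root in $[0,1)$ and a white noise, and the innovations are independent and Gaussian. This is (\ref{eq:model}) with $B_0=0$ and
\[
B=\frac1{1+\kappa\sigma\phi}\begin{pmatrix}1&\sigma(1-\beta\phi)\\ \kappa&\beta+\kappa\sigma\end{pmatrix}.
\]
As in \citet{bm02}, the REE is E-stable when $\phi>1$. It is then learnable by agents who regress on a constant and the observed shocks.

Now let agents add a time trend, whose equilibrium coefficient is zero. The eigenvalues of $\cL$ are unchanged, so the REE remains E-stable under this overparameterization. But $h=2$, and some eigenvalue of $B$ has real part at least $\tr B/2$. By (\ref{eq:fail}), learning diverges whenever $\tr B>3/2$, that is, whenever
\[
\phi<\frac{1}{\kappa\sigma}\Big(\frac23(1+\beta+\kappa\sigma)-1\Big).
\]
For $\beta=0.99$ and $\kappa\sigma=0.1$, the bound is $3.93$. At $\phi=1.5$, the root mean squared distance from equilibrium grows faster than $T^{0.31}$.

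\section{Conclusion and Discussion}

E-stability governs least squares learning with stationary data because the moment matrix of the regressors cancels from the mean dynamics. With trending data it does not cancel, and the outcome is determined by the exponent $\gamma$. The admissible feedback falls from one to $3/4$ with a linear trend, and to $1/2$ if the trend is left unrestricted. Studying learning in a detrended model is therefore a substantive assumption, since it supposes that agents do not have to estimate the trend.

Three matters are not settled here. We do not classify the boundary case $\gamma=0$, beyond showing that $S_T=T^{1+o(1)}$. For driftless stochastic trends with an intercept, the criterion is exact but we have only bounded $\lambda(b)$. Finally, lagged endogenous regressors are not covered, because their moments depend on beliefs.

\appendix
\section{Appendix}

Statements about sample paths hold almost surely, and $N=2^n$. We call a quantity \emph{moderate} if it is at most $N^{o(1)}$, and \emph{small} if it is $O(N^{-\eta})$ for some $\eta>0$, in both cases uniformly over dates in $[N,2N]$. A small quantity times a moderate one is small. An integrable stationary sequence is $o(n)$, so both it and its exponential are moderate.

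We use the following form of the multiplicative ergodic theorem, known as Oseledets--Pesin reduction; see \citet[Theorem S.2.10]{kh95}.

\paragraph{Reduction Theorem:} Let $(M_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence of invertible matrices with $\mathbb E\log^+\|M_0^{\pm1}\|<\infty$. There are constants $\gamma_1>\gamma_2>\cdots$, with $\gamma_1=\lim n^{-1}\log_2\|M_{n-1}\cdots M_0\|$, that have the following property. For each $\epsilon>0$ there are invertible matrices $C_n$, which are functions of the sequence and have $\|C_n^{\pm1}\|\le2^{o(n)}$, such that $C_{n+1}M_nC_n^{-1}$ is block diagonal and the singular values of its $i$th block lie in $[2^{\gamma_i-\epsilon},2^{\gamma_i+\epsilon}]$.

\medskip

The conclusion is preserved by any change of coordinates that is moderate and has a moderate inverse. Complex matrices are treated as real matrices of twice the size.

\section*{Proof of Lemma \ref{lem:exponent}}

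The processes $Z_n(t)=N^{-D}Z(Nt)$, $n\in\mathbb Z$, form a stationary ergodic sequence. So do the matrices
\[
V_n=N^{-1}N^{-D}V(N)N^{-D}=\int_0^1Z_n(t)Z_n(t)'dt .
\]
They are positive definite by A(i). Since $d_j\ge0$, we have $\mathbb E\tr V_0\le\sum_{n<0}2^n\,\mathbb E\sup_{[1,2]}|Z_n|^2<\infty$, so $V_n$ is moderate. Put $g_n=\log\det V_n$ and
\[
\ell_n=\log\det V(2N)-\log\det V(N)=kh\log2+g_{n+1}-g_n .
\]
The sequence $\ell_n$ is stationary and nonnegative, so its averages converge to $\mathbb E\ell_0\in[0,\infty]$. As $(g_n-g_0)/n\to0$ in probability, it follows that $\mathbb E\ell_0=kh\log2$, and then that $g_n=o(n)$ almost surely. Hence $V_n^{-1}$, whose eigenvalues are at most $\|V_n\|^{k-1}/\det V_n$, is moderate. Part (a) follows because $V(N)\le V(t)\le V(2N)$ on the block.

For part (b), we treat the more general equation
\begin{equation}\label{eq:matrixode}
\dot Y=(B-I)\,YZZ'V^{-1},
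\end{equation}
where $Y$ is $m\times k$ and $B$ may be complex. The transpose of (\ref{eq:ode}) is the case $B=b$. Let $\cE=\tr(YVY^*)$, where $^*$ is the conjugate transpose. Differentiation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:energy}
\dot\cE=(YZ)^*(B+B^*-I)(YZ),\qquad |YZ|^2\le\cE\cdot Z'V^{-1}Z=\cE\,\frac{d}{dt}\log\det V .
\end{equation}
Thus $\log\cE$ varies by at most a constant times $\ell_n$ on $[N,2N]$. By part (a), the solution operator of (\ref{eq:matrixode}) between any two dates in the block, written in the coordinates $YN^D$, is moderate and has a moderate inverse.

The function $t\mapsto Y(Nt)N^D$ solves (\ref{eq:matrixode}) with $Z_n$ in place of $Z$. The matrix $\widehat Y_n=Y(N)N^DV_n^{1/2}$ has squared norm $\cE(N)/N$. The linear map $\widehat Y_n\mapsto\widehat Y_{n+1}$ is therefore a fixed function of $Z_n$. The logarithms of its norm and of the norm of its inverse are bounded by a constant times $1+\ell_n$, which is integrable. The Reduction Theorem applies to these maps, and so also to the maps $Y(N)N^D\mapsto Y(2N)(2N)^D$. Taking $B=b$, and using the bound within blocks, gives part (b). \hfill$\square$

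\section*{Proof of Lemma \ref{lem:block}}

The bound on $\mathcal U(t,s)^{\pm1}$, for all $s,t\in[N,2N]$, was just proved for the trend columns. For the stationary columns the operator is $\exp\{(\cL_w-I)\log(t/s)\}$, which is bounded and has a bounded inverse.

\paragraph{Step 1: The coefficients.} Let $\zeta_t=N^{-D}z_t$, $P_t=N^{-1}N^{-D}R_tN^{-D}$, and $H_t=(P_t-P_{t-1})P_t^{-1}$. Then (\ref{eq:rec}) becomes
\[
X_t=(I+\cG_t)X_{t-1}+\xi_t,\qquad \cG_tX=(\cL_N-I)(X)H_t,\qquad \xi_t=N^{-1}\varepsilon_t\zeta_t'P_t^{-1}.
\]
Write $\cG(t)$ for the linear map on the right of (\ref{eq:block}). By Lemma \ref{lem:exponent} and A(i), $P(t)$, $P(t)^{-1}$ and $N\dot P(t)$ are moderate. By A(ii), $P_t-P(t)$ is small. Hence $P_t^{\pm1}$ are moderate and $P_t^{-1}-P(t)^{-1}$ is small. The increments $P_t-P_{t-1}=N^{-1}\zeta_t\zeta_t'$ are positive semidefinite, so their norms sum to at most $\tr P_{2N}$. It follows that
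\begin{equation}\label{eq:mass}
N^{-1}\sum_{t=N+1}^{2N}|\zeta_t|^2,\qquad\sum_{t=N+1}^{2N}\|\cG_t\|,\qquad N\|\cG(t)\|\qquad\text{are moderate.}
\end{equation}

We claim that $\sum_{j=s+1}^tH_j-\int_s^t\dot PP^{-1}$ is small for $N\le s\le t\le2N$. Replacing $P_j^{-1}$ by $P(j)^{-1}$ in the sum has a small effect, by (\ref{eq:mass}). Next replace $P_j-P_{j-1}$ by $P(j)-P(j-1)$. Summation by parts shows that the effect is again small, because $P_j-P(j)$ is small and $P(\cdot)^{-1}$ has moderate total variation. The resulting sum is within $N^{-1+o(1)}$ of the integral. This proves the claim. Since $\cL_N-\cL_\infty$ is small by A(iii), the difference $\sum_{j=s+1}^t\cG_j-\int_s^t\cG$ is small as well.

\paragraph{Step 2: The homogeneous solution.} Let $\Phi(t,s)=(I+\cG_t)\cdots(I+\cG_{s+1})$ and $\mathcal D_j=I+\cG_j-\mathcal U(j,j-1)$. By (\ref{eq:mass}), $\mathcal U(j,j-1)$ is within $N^{-2+o(1)}$ of $I+\int_{j-1}^j\cG$. So all partial sums of the $\mathcal D_j$ are small. Telescoping gives
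\[
\Phi(t,s)-\mathcal U(t,s)=\sum_{j=s+1}^t\mathcal U(t,j)\,\mathcal D_j\,\Phi(j-1,s).
\]
The sequence $j\mapsto\mathcal U(t,j)$ is moderate and has moderate total variation. The total variation of $j\mapsto\Phi(j,s)$ is at most $K\sum_j\|\cG_j\|$, where $K=\max_j\|\Phi(j,s)\|$. Summation by parts therefore bounds the right side by $K$ times a small quantity. Maximizing over $t$ shows that $K$ is moderate. Consequently $\Phi(t,s)-\mathcal U(t,s)$ is small, and we take $E_t=\Phi(t,N)-\mathcal U(t,N)$.

\paragraph{Step 3: The shocks.} A square integrable martingale $W$ that starts at zero and has predictable variation $\langle W\rangle$ satisfies
\begin{equation}\label{eq:mart}
\Pr\big(\max\|W\|\ge a,\ \langle W\rangle\le v\big)\le v/a^2,
\end{equation}
by stopping and Doob's inequality. The martingale $W_t=\sum_{j=N+1}^t\xi_j$ has predictable variation at most $N^{-1+o(1)}$, by B(ii) and (\ref{eq:mass}). Take $a=N^{-1/2+\epsilon}$ and $v=N^{-1+\epsilon}$. The Borel--Cantelli lemma gives $\max\|W_t\|\le N^{-1/2+o(1)}$. Finally,
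\[
\nu_t=\sum_{j=N+1}^t\Phi(t,j)\xi_j=W_t+\sum_{j=N+1}^t\Phi(t,j)\,\cG_jW_{j-1},
\]
which obeys the same bound by Step 2 and (\ref{eq:mass}). \hfill$\square$

\section*{Proof of Proposition \ref{prop:main}}

Let $\Psi_n=\Delta_NN^D$ and $M_nX=(\mathcal U(2N,N)X)2^D$. By Lemma \ref{lem:block}, $\Psi_{n+1}$ equals $M_n\Psi_n$, plus a small linear map applied to $\Psi_n$, plus a term of size at most $N^{-1/2+o(1)}$. The proof of Lemma \ref{lem:exponent} shows that the Reduction Theorem applies to $M_n$.

\paragraph{Step 1: The top exponent of $M_n$ is $\gamma$.} On the stationary columns, $M_n=2^{\cL_w-I}$, which gives the second term in (\ref{eq:gamma}). On the trend columns, put $B$ in triangular form by a complex change of basis. Then $M_n$ is block triangular, and its diagonal blocks have top exponents $\lambda(b)$, $b\in\spec B$. Their maximum $\bar\lambda$ is a lower bound for the exponent of the product.

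For the upper bound, expand the product of $n$ such matrices. There are polynomially many terms in $n$. Each has fewer than $m$ off-diagonal factors, which are moderate, and at most $m$ runs of diagonal factors. By the Reduction Theorem, a run of length $l$ has norm at most $2^{(\bar\lambda+\epsilon)l+o(n)}$. Thus the exponent is $\bar\lambda$.

\paragraph{Step 2: An upper bound.} Fix $\epsilon>0$ and write $v_n=C_n\Psi_n=(v_n^+,v_n^-)$, where $v_n^+$ belongs to the top block. Use the norm $|v_n|=\max(|v_n^+|,|v_n^-|)$. If there is only one block, set $v_n^-=0$ and $\gamma_2=-\infty$. Then
\begin{equation}\label{eq:perturbed}
v_{n+1}=(M_n^+v_n^+,\,M_n^-v_n^-)+r_n,\qquad |r_n|\le o(1)\,|v_n|+2^{(-1/2+o(1))n}.
\end{equation}
Here $M_n^+$ has singular values in $[2^{\gamma-\epsilon},2^{\gamma+\epsilon}]$, and those of $M_n^-$ are at most $2^{\gamma_2+\epsilon}$. The $o(1)$ terms are the same for all solutions driven by the same regressors and shocks. For large $n$ we get $|v_{n+1}|\le2^{\gamma+2\epsilon}|v_n|+2^{(-1/2+\epsilon)n}$. Since $\epsilon$ is arbitrary,
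\[
\limsup_{n\to\infty} n^{-1}\log_2\|\Psi_n\|\le\max(\gamma,-1/2).
\]

\paragraph{Step 3: A lower bound.} Let $\gamma>-1/2$. We use an invariant cone, as is standard in the perturbation theory of Lyapunov exponents; see \citet{ruelle79} for related results. Choose $\rho$ with $\max(\gamma_2,-1/2)<\rho<\gamma$, and then $\epsilon$ with $\gamma_2+2\epsilon<\rho<\gamma-2\epsilon$. Put $a_n=\max(|v_n|,2^{\rho n})$, so that $|r_n|\le o(1)a_n$. By (\ref{eq:perturbed}), there is an $n_0$ such that every solution satisfies, for $n\ge n_0$,
\[
|v^-_{n+1}|\le2^\rho a_n,\qquad\text{and}\qquad |v^+_{n+1}|\ge2^{\gamma-2\epsilon}a_n\quad\text{if }|v_n^+|=a_n .
\]
If $|v_n^+|=a_n$ for some $n\ge n_0$, the same equality holds at $n+1$ and hence at all later $n$. The solution then grows by a factor of at least $2^{\gamma-2\epsilon}$ per block. Otherwise $a_{n+1}=\max(|v_{n+1}^-|,2^{\rho(n+1)})\le2^\rho a_n$ for all $n\ge n_0$, and $v_n=O(2^{\rho n})$. Call a solution of the second kind \emph{slow}.

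We show that the actual solution is slow with probability zero. Let $\mathcal A_n$ be the set of values of $\Psi_n$ from which the subsequent solution is $O(2^{\rho j})$ as $j\to\infty$, in the coordinates $v_j$. The recursion is affine, so $\mathcal A_n$ is empty or an affine subspace. It is determined by $Z$, the regressors and $(\varepsilon_t)_{t>N}$. For $n\ge n_0$ it is not the whole space, since it excludes points with $|v_n^+|$ large and $v_n^-=0$.

Condition on $Z$, the regressors and $(\varepsilon_t)_{t>N}$. Each $y_t$ equals $\varepsilon_t$ plus an affine function of earlier shocks, so $(y_1,\ldots,y_N)$ has a density by B(iii). If $z_1,\ldots,z_N$ span $\mathbb R^{k+q}$, then (\ref{eq:ls}) maps $(y_1,\ldots,y_N)$ affinely onto the space of coefficient matrices, and $\Psi_n$ has a density too. So for each fixed $n$, there is zero probability that the regressors span, $\mathcal A_n$ is proper, and $\Psi_n\in\mathcal A_n$. The regressors span for all large $n$, by Lemma \ref{lem:exponent} and A(ii). A slow solution would therefore lie in one of countably many null events.

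Letting $\epsilon\to0$ along a sequence gives $n^{-1}\log_2\|\Psi_n\|\to\gamma$. Lemma \ref{lem:block} extends the bounds in Steps 2 and 3 to all dates, which proves part (a).

\paragraph{Step 4: The distance from equilibrium.} We have $y_t-y_t^*=\cL_N(X_{t-1})\zeta_t$. By (\ref{eq:mass}) and part (a), a block contributes at most $N^{1+2\max(\gamma,-1/2)+o(1)}$ to $S_T$. This gives the upper bound in (b). Since $S_T\ge1$, it also settles the case $\gamma\le-1/2$.

For $\gamma>-1/2$, write (\ref{eq:ls}) as
\[
\Delta_NR_N=\Delta_0R_0+\sum_{t\le N}(y_t-y_t^*)z_t'+\sum_{t\le N}\varepsilon_tz_t' .
\]
Multiply by $R_N^{-1/2}$, and use $R_N\ge R_0$ and $R_N\ge\sum_{t\le N}z_tz_t'$. This yields
\[
\|\Delta_NR_N^{1/2}\|\le\|\Delta_0R_0^{1/2}\|+S_N^{1/2}+\Big\|\Big(N^{-1/2}\sum_{t\le N}\varepsilon_tz_t'N^{-D}\Big)P_N^{-1/2}\Big\| .
\]
The martingale in parentheses has predictable variation at most a constant times $\tr P_N$. The last term is thus moderate, by (\ref{eq:mart}) and the Borel--Cantelli lemma. The left side is $N^{1/2}\|\Psi_nP_N^{1/2}\|=N^{1/2+\gamma+o(1)}$. Hence $S_N\ge N^{1+2\gamma-o(1)}$, and part (b) follows because $S_T$ is nondecreasing.

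\paragraph{Step 5: Unbounded coefficients.} Let $J$ consist of the first column and the $q$ stationary columns. In these columns $X_t$ and $\Delta_t$ coincide. Define
\[
c_n=\min_{\|X\|=1}\ \max_{N\le t\le2N}\big\|(\mathcal U(t,N)X)_J\big\|,
\]
a stationary ergodic sequence. We claim that $c_0>0$. Suppose that the columns $J$ of a solution of (\ref{eq:block}) vanish on $[1,2]$. Let $Y$ denote its trend columns and $e_1$ the first unit vector. By (\ref{eq:matrixode}),
\[
(B-I)YZ\cdot(Z'V^{-1}e_1)=0\qquad\text{on }[1,2].
\]
The scalar $Z'V^{-1}e_1$ cannot vanish on an interval. If it did, $u=V^{-1}e_1$ would be a nonzero constant there, because $\dot u=-V^{-1}ZZ'u$, and $Z'u=0$ would contradict A(i). By continuity, $(B-I)YZ=0$ on $[1,2]$. Then $Y$ is constant by (\ref{eq:matrixode}), and A(i) and B(i) give $Y=0$. The claim follows by compactness of the unit sphere.

There is thus a $c>0$ with $c_n\ge c$ infinitely often. Rounding $t$ to an integer changes $\mathcal U(t,N)$ by at most $N^{-1+o(1)}$. By Lemma \ref{lem:block}, each such block contains a date with $\|(\Delta_t)_J\|\ge(c-o(1))\|\Psi_n\|-o(1)$. This tends to infinity when $\gamma>0$, which proves part (c). \hfill$\square$

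\section*{Proof of Proposition \ref{prop:bounds}}

With $m=1$ and $B=b$, (\ref{eq:energy}) gives $\dot\cE=(2\re b-1)|YZ|^2$. By Lemma \ref{lem:exponent}, $\cE(t)=t^{1+o(1)}|Y(t)t^D|^2$. If $\re b\le1/2$, then $\cE$ is nonincreasing, so $\lambda(b)\le-1/2$. If $\re b\ge1/2$, the inequality in (\ref{eq:energy}) gives
\[
\cE(t)\le\cE(1)\Big(\frac{\det V(t)}{\det V(1)}\Big)^{2\re b-1},
\]
so $1+2\lambda(b)\le kh(2\re b-1)$.

For the lower bound, note that $\tr(V^{-1}ZZ')$ is the derivative of $\log\det V$. Liouville's formula gives $|\det U_b(t)|=(\det V(t)/\det V(1))^{\re b-1}$. As $\tr D=k(h-1)/2$, we obtain
\[
\|t^DU_b(t)\|\ge|\det(t^DU_b(t))|^{1/k}=t^{(h-1)/2+h(\re b-1)+o(1)} .
\]
Since $(h-1)/2+h(\re b-1)=h(\re b-1/2)-1/2$, the result follows. \hfill$\square$

\section*{Proof of Proposition \ref{prop:poly}}

\paragraph{Part (a):} Rescaling the coordinates of $Z$ conjugates $U_b$ by a constant diagonal matrix, so we may take $Z(t)=t^D\iota$, where $\iota$ is the vector of ones and $D=\diag(0,\ldots,k-1)$. Then $V(t)=t\,t^DHt^D$, where $H_{ij}=1/(i+j+1)$ for $0\le i,j<k$. From (\ref{eq:ode}),
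\[
t^DU_b(t)=t^{G_b},\qquad G_b=D+(b-1)H^{-1}\iota\iota' .
\]
So $\lambda(b)$ is the largest real part of an eigenvalue of $G_b$. Because $\iota\iota'$ has rank one, $\det(sI-G_b)$ is affine in $b$. At $b=1$ it equals $\prod_{j=0}^{k-1}(s-j)$. The identity $HD+DH+H=\iota\iota'$ gives $G_0=-H^{-1}(D+I)H$, so at $b=0$ it equals $\prod_{j=1}^k(s+j)$. This proves (\ref{eq:char}).

\paragraph{Part (b):} Proposition \ref{prop:bounds} covers $b\le1/2$ and $b\ge1$. For $1/2<b<1$, put $r=(1-b)/b$. The roots of (\ref{eq:char}) in the closed right half plane are the zeros of $Q+r$, where
\[
Q(s)=\prod_{j=0}^{k-1}\frac{s-j}{s+j+1}
\]
is analytic there and tends to one at infinity. For $\omega>0$, the moduli telescope and
\[
Q(i\omega)=\frac{\omega}{\sqrt{\omega^2+k^2}}\,e^{i\vartheta(\omega)},\qquad \vartheta(\omega)=2\sum_{j=1}^{k-1}\arctan\frac j\omega+\arctan\frac k\omega .
\]
The modulus is strictly increasing. The phase decreases from $(2k-1)\pi/2$ to zero and has a negative derivative. Also $Q(0)=0$ and $Q(-i\omega)=\overline{Q(i\omega)}$. Thus, away from the origin, the curve $\omega\mapsto Q(i\omega)$ crosses the negative real axis finitely often and always in the same direction. The leftmost crossing is at $-r_k$, where $r_k=\omega_k/\sqrt{\omega_k^2+k^2}$.

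If $-r$ is not on the curve, the argument principle shows that the number of zeros of $Q+r$ in the open right half plane equals the number of crossings to the left of $-r$. This is zero for $r>r_k$ and at least two for $r<r_k$.

If $r<r_k$ and $-r$ is on the curve, then $Q+r$ has exactly two zeros on the imaginary axis, and they are simple. For slightly smaller $r$ there are at least four zeros in the open right half plane. By continuity of the roots, at least two remain there in the limit. Since $b_k=1/(1+r_k)$, the proof is complete. \hfill$\square$

\section*{Verifying Assumption A}

Let $w_t$ and $u_t$ be subvectors of a stable, mean zero VAR whose innovations are i.i.d.\ with finite fourth moments. Suppose that $w_t$ has nonsingular variance $\Omega$ and that $u_t$ has nonsingular long-run variance. Let the coordinates of $x_t$ be distinct members of the following list: the powers $t^j$, $j\ge0$, and the $j$-fold partial sums of coordinates of $u_t$, $j\ge1$. A coordinate of order $d$ may be multiplied by a nonzero constant and perturbed by $O(t^{d-\eta})$ for some $\eta>0$. This admits random walks with drift.

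A centered i.i.d.\ sequence with finite third moments can be coupled with a Brownian motion so that its partial sums are matched with error $o(t^{1/3})$ almost surely \citep{einmahl87}. Partial sums of $u_t$ differ from a linear transformation of the partial sums of the innovations by a stationary term with finite fourth moments, and by a constant. So they too are within $O(t^{1/3})$ of a Brownian motion $W$, on an enlarged probability space. Let $Z$ consist of the corresponding powers and repeated integrals of $W$. Then $\max_{s\le t}|t^{-D}(x_s-Z(s))|=O(t^{-\eta})$ for some $\eta>0$.

\paragraph{Condition A(i):} Brownian scaling is measure preserving and mixing, and the moment bound is immediate. Suppose that a linear combination of the coordinates of $Z$ vanishes on an interval. If it involves $W$, repeated differentiation equates a nontrivial combination of the coordinates of $W$ to a continuously differentiable function. This is impossible because the quadratic covariation of $W$ is nonsingular. So the combination is a polynomial, and its coefficients are zero.

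\paragraph{Condition A(ii):} The block for $x_t$ follows from the coupling and L\'evy's modulus of continuity. The martingale strong law, applied to the VAR equation, gives $\sum_{s\le t}w_s=O(t^{2/3})$ and $\sum_{s\le t}w_sw_s'=t\Omega+O(t^{2/3})$.

For the cross moments, we may replace $x_s$ by $Z(s)$ at a cost of $O(t^{1-\eta})$, since $\sum_{s\le t}|w_s|=O(t)$. Cut $[1,t]$ into about $t^{1/4}$ intervals of length $t^{3/4}$. On each, $t^{-D}Z(s)$ is at most $t^{o(1)}$ and oscillates by at most $t^{-1/8+o(1)}$, and the sum of $w_s$ is $O(t^{2/3})$. Hence $\|t^{-D}\sum_{s\le t}Z(s)w_s'\|\le t^{7/8+o(1)}+t^{11/12+o(1)}$, as required.

\end{document}
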